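# Voluntary Disclosure with Competing Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer who can prove that her value lies in an interval can use that proof to obtain a discount from a monopolist. We ask whether buyers still gain when they compete in an optimal auction. For uniform values, we find the buyer-optimal interval partitions for every number of buyers. With two buyers, it is optimal for one to disclose according to an infinite geometric partition while the other stays silent, and no symmetric disclosure beats silence. This refutes one conjecture of Halpern, Kehne, and Tucker-Foltz (2022) and proves their other conjecture. With three or more buyers, silence is optimal. More generally, for every log-concave density, silence is optimal once there are ten buyers for each unit on sale.

## 1 Introduction

Sellers often give discounts to people who can document a low income or a small budget. Such documents are verifiable but coarse: they place a buyer in a bracket without pinning down what she would pay. For a single buyer facing a monopolist, this evidence can be valuable. Types who would have been priced out identify themselves, the seller lowers his price to reach them, and no other type pays more (Ali, Lewis, and Vasserman, 2023).

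Many goods, however, are sold by auction. A bidder who wins a discount then also gives the seller a better fallback against everyone else. Halpern, Kehne, and Tucker-Foltz (2022) study this tension for two buyers with independent values uniform on $[0,1]$. Each buyer reveals which cell of an interval partition contains her value, and the seller then runs an optimal auction. Without disclosure, total buyer surplus is $1/6$. On the basis of a computer search, they make two conjectures (Conjectures 3.2 and 3.3 in their arXiv version):

1. Buyer surplus is highest, at $11/64$, when one buyer reveals whether her value exceeds $1/2$ and the other reveals nothing.
2. If both buyers use the same interval partition, buyer surplus is at most $1/6$.

We settle both conjectures and take up the question behind them: *how much competition does it take to eliminate buyers' gains from disclosure?*

The difficulty is that every buyer may use her own partition, with infinitely many cells, and the effects of these choices interact. We handle this by building any profile of partitions one cut at a time, from the highest cut to the lowest. Whenever a cut is added, no rival has yet cut below it. This fact alone forces the rivals' rents to be large at the margin where the new cut competes with them.

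**A Preview:** For uniform values and one unit, we obtain the following picture. *Zeno's partition* has cuts at $1/2,1/4,1/8,\dots$. The first row is due to Ali, Lewis, and Vasserman (2023).

| Buyers | Surplus without disclosure | Maximal surplus | An optimal profile |
|---|---|---|---|
| $1$ | $1/8$ | $1/6$ | Zeno's partition |
| $2$ | $1/6$ | $29/168$ | One buyer uses Zeno's partition, the other is silent |
| $n\ge3$ | $\frac{1-(n+2)2^{-n-1}}{n+1}$ | The same | Everyone is silent |

The second conjecture is true (Proposition 1). The first is false, because $29/168>11/64$, and Proposition 2 shows that $29/168$ is the exact optimum. Proposition 3 gives the last row.

We then leave the uniform distribution. With $k$ units and any log-concave density, silence is optimal whenever there are at least $10k$ buyers (Proposition 4). The threshold does not depend on the distribution.

**Implications:** Tools that certify brackets can help consumers who face posted prices and yet hurt them in auctions. With uniform values, the best attainable gain falls from a third of buyer surplus with one buyer, to under four percent with two, to nothing with three. This happens even though the reserve price blocks some efficient trades however many buyers there are. Our upper bounds do not use buyers' incentives to disclose, so they also apply when a data broker reports the brackets.

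**Relationship to Literature:** Verifiable disclosure goes back to Grossman (1981) and Milgrom (1981). From Ali, Lewis, and Vasserman (2023) we use Zeno's partition and the off-path beliefs that support partitions as equilibria. Their greedy construction also places cuts from the top down. Ali, Kleiner, and Zhang (2024) show that a single buyer who can disclose arbitrary closed sets can approach every payoff in Bergemann, Brooks, and Morris (2015), and that intervals generally do not suffice for this.

The closest work is Halpern, Kehne, and Tucker-Foltz (2022), whose model we adopt. They compute surplus for particular profiles. They also show that, with two uniform buyers, interval partitions cannot deliver both efficiency and positive buyer surplus. To our knowledge, the optimum over all profiles was unknown for every $n\ge2$.

Other work on auctions allows richer signals. Alijani, Banerjee, Munagala, and Wang (2022) study an intermediary who sees all values. Shen, Tang, and Zeng (2019) and Terstiege and Wasser (2022) let bidders commit noncooperatively to signal structures. Chen and Yang (2023) design what bidders learn about their own values, and also find that asymmetry can help them. Our accounting uses the standard reading of an auction as monopoly pricing against a random cost (Bulow and Roberts, 1989), and the link between buyer surplus and pass-through (Weyl and Fabinger, 2013).

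**Outline:** Section 2 gives two examples. Section 3 sets out the model and solves the case of two uniform buyers. Section 4 treats more buyers and general distributions. Section 5 concludes. The Appendix contains the proofs.

## 2 Two Examples

### 2.1 Two Buyers

Ann and Beth have independent values uniform on $[0,1]$. If the seller knows that a buyer's value $v$ lies in $(a,c]$, her virtual value is $2v-c$. The good goes to the highest nonnegative virtual value, and buyer surplus is the expectation of the winner's *rent*, $c-v$.

Let Beth be silent. For $y\in[0,1]$, her virtual value is at most $y$ with probability $(1+y)/2$. Her types with virtual value in $[y,y+dy]$ carry total rent $\frac{1-y}{4}\,dy$.

Suppose that Ann's lowest cell is $(0,2t]$. Its lower half never wins, so let her split that half off. These types now carry rent with density $(t-y)/4$, and a mass $(t-y)/2$ of them outrank a rival whose virtual value is $y$. Ann's gain minus Beth's loss is
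$$\int_0^t\left[\frac{t-y}{4}\cdot\frac{1+y}{2}-\frac{t-y}{2}\cdot\frac{1-y}{4}\right]dy=\frac{t^3}{24}.$$
The cut at $1/2$ raises surplus from $1/6$ to $11/64$. Ann can then cut again at $1/4$, and so on.

**Observation 1.** *If Ann uses Zeno's partition and Beth is silent, buyer surplus is $\frac16+\frac1{24}\sum_{s\ge1}8^{-s}=\frac{29}{168}$.*

### 2.2 Three Buyers

Now add a second silent rival. Ann's low types win less often, and there are two rivals whom they can displace. The same calculation gives
$$\int_0^t\left[\frac{t-y}{4}\Big(\frac{1+y}{2}\Big)^2-2\cdot\frac{t-y}{2}\cdot\frac{1-y}{4}\cdot\frac{1+y}{2}\right]dy=\frac1{16}\Big(\frac{t^4}{4}+\frac{t^3}{3}-\frac{t^2}{2}\Big),$$
which is negative for $0<t\le1/2$.

**Observation 2.** *With two silent rivals, every step of Zeno's partition lowers buyer surplus.*

These examples keep the rivals silent and place the cuts conveniently. The rest of the paper allows all buyers to cut anywhere.

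## 3 Voluntary Disclosure to an Auctioneer

### 3.1 Environment

**The Selling Problem.** A seller ("he") has $k$ identical units and no costs. There are $n$ risk-neutral buyers (each "she") with unit demand. Their values are independent draws from a distribution $F$ with a log-concave density $f$. Unless we say otherwise, the support has endpoints $0$ and $\bar v\le\infty$. The *uniform model* has $k=1$ and $F$ uniform on $[0,1]$.

**The Disclosure Game.** Each buyer learns her value and publicly announces a closed interval that contains it. The seller then chooses a revenue-maximizing mechanism, given his beliefs.

**Equilibrium Concept.** We study *partitional* equilibria, in which each buyer announces the cell containing her value in some partition of the support into intervals. Halpern, Kehne, and Tucker-Foltz call these connected partitional equilibria. Cells may be infinite in number and may be single points. A cell's upper endpoint is its *top*, and nondegenerate cells contain their finite tops. Interior endpoints of cells are *cuts*.

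If $\bar v<\infty$, every profile of partitions is an equilibrium: the seller attributes any other interval to its highest type, so a deviator earns nothing. If $\bar v=\infty$, silence is supported by additionally attributing $[a,\infty)$ to the prior conditional on that interval. Our upper bounds cover all profiles.

**Buyer Surplus.** A type $v$ in a cell with top $c$ has virtual value
$$\psi_c(v)=v-\frac{F(c)-F(v)}{f(v)},$$
which is strictly increasing in $v$. We use the following result of Myerson (1981); see Maskin and Riley (1989) for $k>1$. With independent values and increasing virtual values, an optimal mechanism serves the (at most $k$) buyers with the highest nonnegative virtual values, and expected revenue equals the expected sum of the winners' virtual values. Writing $\psi_i$ for buyer $i$'s realized virtual value, ex ante buyer surplus is therefore
$$B=\mathbb E\Big[\sum_{i\text{ served}}(v_i-\psi_i)\Big].$$

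### 3.2 The Marginal Effect of a Cut

By approximation, it suffices to bound $B$ for finite partitions (Lemma 2). For $0\le y<c$, define
$$P_c(y)=\psi_c^{-1}(y),\qquad h_c(y)=P_c(y)-y,\qquad D_c(y)=F(c)-F(P_c(y)),\qquad \rho_c=D_cP_c'.$$
The first three are the price, margin, and demand of a monopolist with cost $y$ who faces the types below $c$.

Call a cell $(a,c]$ *active* at $y$ if $y<c$ and $P_c(y)>a$. Let $Q_j(y)=\Pr(\psi_j\le y)$, and let $r_j(y)$ be the sum of $\rho_c(y)$ over buyer $j$'s active cells. Then $r_j(y)\,dy$ is the rent carried by her types with virtual value in $[y,y+dy]$.

Fix a buyer $i$, and define

- $W(y)$, the probability that at most $k-1$ of her rivals have virtual value above $y$;
- $A_j(y)$, the probability that exactly $k-1$ buyers other than $i$ and $j$ do;
- $R(y)=\sum_{j\ne i}r_j(y)A_j(y)$, the density of rival rent that she destroys by outranking $y$.

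**Lemma 1.** *Suppose that buyer $i$'s lowest cell is $(0,b]$ and she adds a cut at $t<b$. Let $z=\max\{\psi_b(t),0\}$ and $m(y)=F(\min\{P_b(y),t\})-F(P_t(y))$. Buyer surplus changes by*
$$\Delta=\int_0^t\Big[\big(\rho_t(y)-\rho_b(y)\mathbf 1_{\{y<z\}}\big)W(y)-m(y)R(y)\Big]dy .$$

The first term is the change in her own rent. The second is the harm to her rivals, since $m(y)$ is the mass of her types who newly outrank $y$.

### 3.3 Symmetric Disclosure Does Not Help Two Buyers

**Proposition 1.** *In the uniform model with two buyers, $B\le1/6$ whenever the buyers use the same partition.*

Add each cut first for one buyer and then for the other. The first addition may raise surplus. It also creates new rents at low virtual values, and the second addition displaces those rents. The combined effect is never positive.

### 3.4 The Buyer-Optimal Equilibrium with Two Buyers

**Proposition 2.** *In the uniform model with two buyers, the maximum of $B$ over all partitional equilibria is $29/168$. It is attained when one buyer uses Zeno's partition and the other is silent.*

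The proof first shows that each buyer's cuts add at most $1/168$ in total. It then shows that only one buyer can collect this amount. A cut helps only if it lies near or below the midpoint of the cell it splits. Once one buyer has made such a cut, the other's cuts are worthless, apart from very low cuts whose value is covered by slack in the first buyer's bound.

At this optimum the disclosing buyer obtains $18/168$ and the silent buyer $11/168$, against $14/168$ each without disclosure. Most of the former's gain is thus paid for by her rival.

## 4 How Competition Erases the Gains from Disclosure

### 4.1 Three or More Uniform Buyers

**Proposition 3.** *In the uniform model with $n\ge3$ buyers, no disclosure maximizes $B$ over all partitional equilibria.*

With four or more buyers, no cut raises surplus when cuts are added from the top down. With three buyers a cut can help, but only if both rivals have already cut just above it. We show that those earlier cuts cost at least as much as the later one recovers.

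### 4.2 General Distributions and Many Units

**Proposition 4.** *Let $f$ be log-concave and $n\ge10k$. In any finite profile with at least one cut, removing a lowest cut strictly raises $B$. Hence no disclosure maximizes $B$ over all partitional equilibria. The last conclusion also holds if the support starts at a positive value.*

The only benefit of the lowest cut is the sale of units that would otherwise go unsold. Its costs are higher revenue and the displacement of rivals with higher values. If $W$ rises quickly, the extra revenue outweighs the benefit. If $W$ rises slowly, log-concavity implies that the displaced rivals have high values, so the misallocation makes up the difference.

The threshold must grow with $k$, because buyers do not compete at all when $n\le k$. Nor can log-concavity be weakened to an increasing hazard rate.

**Example 1.** Let $k=1$, and let $f$ equal $3/4$ on $[0,2/3]$ and $3/2$ on $(2/3,1]$. The hazard rate is increasing. Without disclosure, virtual values are nonpositive below $2/3$ and exceed $1/3$ above it. Let one buyer cut at $1/3$. Her low types have virtual values of at most $1/3$, so they displace nobody, and they sometimes win. This raises $B$ for every $n$.

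## 5 Conclusion

Interval disclosure helps a lone buyer by bringing her excluded types into the market. In an auction, those types also strengthen the seller's hand against other buyers. With uniform values, a small net gain survives with two buyers, provided that they behave differently, and none survives with three. With log-concave values, none survives with ten buyers per unit.

Our results have limits. They concern total ex ante surplus, identically distributed values, and interval partitions. We make no claim about equilibria with overlapping messages, or about evidence that pools nonadjacent types. We also do not claim that ten is the best constant. For one unit, the smallest threshold that works for all log-concave densities lies between three and ten, and we leave its exact value open.

## References

Ali, S. N., A. Kleiner, and K. Zhang (2024): "From Design to Disclosure," arXiv:2411.03608.

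Ali, S. N., G. Lewis, and S. Vasserman (2023): "Voluntary Disclosure and Personalized Pricing," *Review of Economic Studies*, 90, 538–571; arXiv:1912.04774.

Alijani, R., S. Banerjee, K. Munagala, and K. Wang (2022): "The Limits of an Information Intermediary in Auction Design," *Proceedings of EC*; arXiv:2009.11841.

Bergemann, D., B. Brooks, and S. Morris (2015): "The Limits of Price Discrimination," *American Economic Review*, 105, 921–957.

Bulow, J., and J. Roberts (1989): "The Simple Economics of Optimal Auctions," *Journal of Political Economy*, 97, 1060–1090.

Chen, Y.-C., and X. Yang (2023): "Information Design in Optimal Auctions," *Journal of Economic Theory*, 212; arXiv:2010.08990.

Grossman, S. J. (1981): "The Informational Role of Warranties and Private Disclosure about Product Quality," *Journal of Law and Economics*, 24, 461–483.

Halpern, D., G. Kehne, and J. Tucker-Foltz (2022): "Can Buyers Reveal for a Better Deal?" *Proceedings of IJCAI*, 314–320; arXiv:2106.13882.

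Maskin, E., and J. Riley (1989): "Optimal Multi-Unit Auctions," in *The Economics of Missing Markets, Information, and Games*, ed. F. Hahn, Oxford University Press.

Milgrom, P. (1981): "Good News and Bad News: Representation Theorems and Applications," *Bell Journal of Economics*, 12, 380–391.

Myerson, R. B. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.

Shen, W., P. Tang, and Y. Zeng (2019): "Buyer Signaling Games in Auctions," *Proceedings of AAMAS*.

Terstiege, S., and C. Wasser (2022): "Competitive Information Disclosure to an Auctioneer," *American Economic Journal: Microeconomics*, 14.

Weyl, E. G., and M. Fabinger (2013): "Pass-Through as an Economic Tool: Principles of Incidence under Imperfect Competition," *Journal of Political Economy*, 121, 528–583.

## A Appendix

**Preliminaries.** Derivatives are right derivatives, and all functions that we differentiate are locally absolutely continuous. Let $\lambda=-(\log f)'$ on $(0,\bar v)$. Log-concavity implies that $f$ is bounded, that $\lambda$ is nondecreasing, and that
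$$f(u)\le f(v)e^{-\lambda(v)(u-v)}\quad\text{for all }u.\tag{1}$$
Integrating over $u\in(v,c)$ gives
$$\lambda(v)\,\frac{F(c)-F(v)}{f(v)}\le1.\tag{2}$$
Hence $\psi_c'=2-\lambda\,(F(c)-F)/f\ge1$. Also, $\psi_c$ is negative near $0$ and tends to $c$ as $v\uparrow c$. So $P_c(y)$ is well defined and strictly increasing in both $y$ and $c$.

Writing $\xi_c(y)=\lambda(P_c(y))h_c(y)$, we have
$$D_c=h_cf(P_c),\qquad \xi_c\le1,\qquad P_c'=\frac1{2-\xi_c}\le1.\tag{3}$$
In particular, $h_c$ is nonincreasing. Finally, $h_cD_c=\max_{v\le c}(v-y)(F(c)-F(v))$, and this function of $y$ has derivative $-D_c$.

**Proof of Lemma 1.** A rival $j$ with virtual value $y\ge0$ is served in two cases. Either at most $k-2$ buyers other than $i$ and $j$ exceed $y$, or exactly $k-1$ do and $i$ does not. So $B$ equals $\int_0^\infty(r_iW+Q_iR)\,dy$ plus terms that do not depend on $i$'s partition.

Before the cut, $(0,b]$ is active for $0<y<b$. After it, $(0,t]$ is active for $0<y<t$, and $(t,b]$ is active for $z<y<b$. Thus $r_i$ changes by $\rho_t\mathbf 1_{\{y<t\}}-\rho_b\mathbf 1_{\{y<z\}}$. The function $Q_i$ falls by $m(y)$ for $y<t$ and is otherwise unchanged. ∎

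**Lemma 2 (Approximation Lemma).** *The surplus of any profile is a limit of surpluses of finite profiles. These can be taken to be symmetric if the original profile is.*

*Proof.* For each buyer, take an increasing sequence of finite sets of her cuts. Choose it so that the union is dense in her cuts and includes the interior endpoints of all her nondegenerate cells. For all but countably many $v$, the top of $v$'s cell converges to its original top, so virtual values converge.

Each level set of $\psi_i$ is countable, so ties between buyers, or with zero, have probability zero. The winners and their rents therefore converge almost surely. Total rent is at most $\sum_iv_i$, and dominated convergence applies. ∎

From now on, profiles are finite. We start from silence and add the cuts in decreasing order, breaking ties arbitrarily. Each addition is then covered by Lemma 1, and no rival has a cut below $t$.

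**Lemma 3 (Rivals Lemma).** *Suppose that no rival has a cut below $t$, and let $0\le y<t$. Then $R\ge h_tW'$. Moreover, for each rival $j$ there is $c\ge t$ such that*
$$Q_j(y)\le F(P_c(y)),\qquad 1-Q_j(y)\ge D_c(y),\qquad r_j(y)\ge\rho_c(y).$$

*Proof.* An active cell with top $c$ contributes $f(P_c)P_c'$ to $Q_j'$ and $h_cf(P_c)P_c'$ to $r_j$. Since $c\ge t$, we have $h_c\ge h_t$, so $r_j\ge h_tQ_j'$. The first claim follows from $W'=\sum_jQ_j'A_j$.

For the second claim, note that $j$'s lowest cell is active. Let $c$ be the top of her highest active cell. Every higher cell is inactive and has its top above $y$. So all her types above $P_c(y)$ have virtual value above $y$. ∎

**The uniform model.** Here $P_c=(c+y)/2$ and $\rho_c=(c-y)/4$. Put $\ell=\min\{b-t,t\}$, so that $z=t-\ell$. Lemma 1 becomes
$$4\Delta=\int_z^t(t-y)(W-2R)\,dy-\ell\int_0^z(W+2R)\,dy.\tag{4}$$

For $y<t$, an active cell $(a,c]$ of rival $j$ contributes $(c+y)/2-a$ to $Q_j$ and $(c-y)/2$ to $2r_j$. Inactive cells contribute nothing. Let $t_j\ge t$ be the top of her lowest cell, and let $g_j(y)\ge0$ be the sum of $a-y$ over her active cells with $a>0$. Then
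$$2r_j=T_j+g_j,\qquad\text{where}\quad T_j:=Q_j-y\ge\frac{t_j-y}{2}.\tag{5}$$

With two buyers, $W-2R=y-g_j$ and $W+2R\ge2Q_j-y\ge t$. Therefore
$$4\Delta\le\int_z^t(t-y)\big(y-g_j(y)\big)\,dy-\ell zt.\tag{6}$$
If the rival has already added a cut $t^*\ge t$, with associated value $z^*$, then her cell just above $t^*$ is active for $z^*<y<t$. Hence
$$g_j(y)\ge t^*-y\qquad\text{for }z^*<y<t.\tag{7}$$

**Proof of Proposition 1.** Add each cut $t$ for one buyer and then for the other. Both additions have the same $z$ and $\ell$. Apply (6) with $g_j\ge0$ to the first, and with $g_j\ge t-y$ from (7) to the second. Four times the total change is at most
$$\int_z^t(t-y)(3y-t)\,dy-2\ell zt=\ell z(\ell-2t)\le0 .$$
So $B\le1/6$ for finite symmetric profiles, and Lemma 2 gives the result. ∎

**Proof of Proposition 2.** Observation 1 shows that $29/168$ is attained. We prove that the cuts of any finite profile add at most $1/168$ to $B$.

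*Step 1: Bounds for one cut.* Dropping $g_j$ from (6) gives $\Delta\le t^3/24$, and more precisely
$$\Delta\le\frac{\ell}{24}\big(9t\ell-2\ell^2-6t^2\big)=\frac{(t+\ell)^3-t^3}{168}-\frac5{56}\,\ell z(3t-\ell).\tag{8}$$
Since $t+\ell\le b$, every cut has $\Delta\le(b^3-t^3)/168$. This bound telescopes over the successive cuts of one buyer.

Call a cut *wide* if $z\le t/5$. The expression $9t\ell-2\ell^2-6t^2$ is increasing in $\ell\in[0,t]$ and negative at $\ell=4t/5$. So a cut that is not wide has $\Delta\le0$. If no cut is wide, we are done.

*Step 2: The first buyer to make a wide cut.* Let $t^*$ be the first wide cut added. Say that it belongs to buyer 1, and write $z^*\le t^*/5$ for its associated value. For this cut, $\ell\ge4t^*/5$ and $3t^*-\ell\ge2t^*$. By (8) and telescoping, all of buyer 1's cuts together add at most
$$\frac1{168}-\frac{z^*(t^*)^2}{7}.\tag{9}$$

*Step 3: Buyer 2's cuts at $t\ge4z^*$.* We show that each has $\Delta\le0$. We may assume that the cut is wide, so it is added after $t^*$. With $\zeta=\max\{z,z^*\}$, (6) and (7) give
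$$4\Delta\le\frac{t^3}{6}-\int_\zeta^t(t-y)(t^*-y)\,dy .$$

If $t\ge5z^*$, then $\zeta\le t/5$. Since $t^*\ge t$, the integral is at least $(4t/5)^3/3>t^3/6$.

If $4z^*\le t<5z^*$, then $\zeta=z^*$. Since $t^*\ge5z^*$, the integral is at least $(t-z^*)^2(13z^*-t)/6$. This exceeds $t^3/6$: the function $(u-1)^2(13-u)-u^3$ is concave on $[4,5]$, with values $17$ and $3$ at the endpoints.

*Step 4: Buyer 2's cuts below $4z^*$.* If there are any, let $t$ be the first. It adds at most $t^3/24$, and by telescoping her later cuts add at most $t^3/168$. Their total is at most
$$\frac{t^3}{21}\le\frac{64(z^*)^3}{21}\le\frac{64}{525}\,z^*(t^*)^2\le\frac{z^*(t^*)^2}{7}.$$
Combining this with (9) and Step 3 gives $B\le1/6+1/168$. Lemma 2 extends the bound to all profiles. ∎

**Proof of Proposition 3.** Let $\kappa=n-1$. Sums and products below range over rivals. We have $W=\prod_jQ_j$ and $2R=\sum_j(T_j+g_j)\prod_{l\ne j}Q_l$.

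Setting every $g_j$ to zero can only increase (4). After doing so, $W+2R$ is increasing in each $Q_j$. The derivative of $W-2R$ in $Q_j$ is $-\sum_{l\ne j}T_l\prod_{s\ne j,l}Q_s\le0$. Put $T=(t-y)/2$ and $q=(t+y)/2$. Since $Q_j\ge q$ by (5), we obtain $\Delta\le I(z)$, where
$$4I(z)=\int_z^t(t-y)\,q^{\kappa-1}(q-\kappa T)\,dy-(t-z)\int_0^zq^{\kappa-1}(q+\kappa T)\,dy .$$

*Case 1: $n\ge4$.* Clearly $I(t)=0$. Integration by parts gives
$$4I(0)=\frac{t^{\kappa+2}}{2^\kappa}\Big(1-\int_0^1(1-u)(1+u)^\kappa\,du\Big).$$
This is negative, because the integral increases with $\kappa$ and equals $13/10$ at $\kappa=3$.

Next, $4I'(0)=-2t(t/2)^\kappa<0$, and $4I''(z)=q^{\kappa-1}(3q-\kappa T)$ evaluated at $y=z$. Since $3q-\kappa T$ is increasing in $y$, the derivative $I'$ changes sign at most once, from negative to positive. So $I$ is maximized at an endpoint, and every cut has $\Delta\le0$.

*Case 2: $n=3$.* Direct integration gives
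$$192\,I(z)=\ell\,(t^3-23t^2z-17tz^2-5z^3)\le\ell t^2(t-23z).$$
Let the rivals be $j$ and $l$, with $t_l\ge t_j$, and put $x=t_l-t$. By (5), $T_j\ge T$ and $T_l\ge T+x/2$. Hence
$$W-2R\le y^2-T_jT_l\le q(q-2T)-\frac{xT}{2},$$
$$W+2R\ge y^2+2y(T_j+T_l)+3T_jT_l\ge q(q+2T)+\frac{3xt}{4}.$$
Substituting in (4) gives $\Delta\le I(z)-x\ell(\ell^2+9zt)/48$. Since $\ell^2+9zt\ge t^2$,
$$192\,\Delta\le\ell t^2(t-4x-23z).\tag{10}$$

Let $s$ and $S$ be the smallest and largest tops of the three buyers' lowest cells, and define the potential $\Psi=s^3(S-s)$. It is nonnegative and starts at zero. After the cut, it equals $t^3x$. Before the cut, it is at least $t^3|b-t-x|$, because $s\ge t$ and both $b$ and $t_l$ lie in $[s,S]$. By (10), the cut changes $192B+\Psi$ by at most $t^2L$, where
$$L=\ell(t-4x-23z)+t\big(x-|b-t-x|\big).$$

If $z=0$ or $x\le\ell$, use $|b-t-x|\ge\ell-x$ and $t=\ell+z$ to get $L\le2x(z-\ell)-23\ell z\le0$. Otherwise $b-t=\ell<x$, and $L=\ell(2\ell-4x-21z)<0$.

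So $192B+\Psi$ never increases, and the final value of $B$ is at most its value without disclosure. In both cases, Lemma 2 completes the proof. ∎

**Proof of Proposition 4.** Consider a cut $t$ added when no rival has a cut below $t$. We show that $\Delta<0$. Write
$$P=P_t,\qquad h=h_t,\qquad p=P(0)=h(0),\qquad m_0=m(0)>0,\qquad s=y/p.$$
Note that $p<t$ and $p-y\le h(y)\le p$. We use the elementary inequality
$$(2-\xi)\,\frac{e^\xi-1}{\xi}\le2\qquad\text{for all real }\xi,\tag{11}$$
which is a rearrangement of $|\tanh(\xi/2)|\le|\xi|/2$. The fraction is read as $1$ at $\xi=0$.

*Step 1: A decomposition.* Define
$$\pi=m\,(1-P')+\mathbf 1_{\{y<z\}}(P_b-P)f(P_b)P_b'\ \ge0 .$$
Differentiating and using (3) gives $(mh)'=\rho_b\mathbf 1_{\{y<z\}}-\rho_t-\pi$. Substitute this in Lemma 1 and integrate by parts, noting that $m$ vanishes at $t$:
$$-\Delta=\int_0^t\pi W\,dy+\int_0^tm\,(R-hW')\,dy-p\,m_0W(0).\tag{12}$$
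The second integrand is nonnegative by Lemma 3.

*Step 2: Bounds for $z\le y<t$.* We claim that
$$\pi\ge\frac m3\qquad\text{and}\qquad\int_y^tm=m(y)h(y)\ge(p-y)m_0 .\tag{13}$$
In this range $m=D_t$. So $\int_y^tm=hD_t$ is the maximal profit at cost $y$. Charging $p$ yields $(p-y)D_t(0)$, and $D_t(0)\ge m_0$. This proves the second claim.

For the first claim, we need $P'\le2/3$. This follows from (3) if $\lambda(P)\le0$, so suppose that $\lambda(P)>0$. Then $f$ is nonincreasing above $P$, so $h=D_t/f(P)\le t-P=t-y-h$. That is, $h\le(t-y)/2$.

Since $y\ge\psi_b(t)$, we have $(F(b)-F(t))/f(t)\ge t-y$, and (2) gives $\lambda(t)(t-y)\le1$. Hence $\xi_t\le\lambda(t)h\le1/2$, and $P'\le2/3$.

*Step 3: Bounds for $y<\min\{z,p\}$.* We claim that
$$\pi\ge\frac m2\qquad\text{and}\qquad m(y)\ge\frac{m_0}{1+s/2}.\tag{14}$$

If $\lambda(P)\le0$, then $P'\le1/2$ and the first claim holds. Otherwise let $d=P_b-P\le h_b$ and $\xi=\xi_b(y)>0$. Applying (1) at $v=P_b$ gives
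$$m=\int_P^{P_b}f\le d\,f(P_b)\,\frac{e^\xi-1}{\xi}.$$
So by (11), $\pi\ge d\,f(P_b)/(2-\xi)\ge m/2$.

For the second claim, differentiate $F(P_c)+(P_c-y)f(P_c)=F(c)$ in $c$. This gives $\partial_cF(P_c(y))=f(c)P_c'(y)$, and therefore
$$m(y)=\int_t^bf(c)\,P_c'(y)\,dc .$$
The same formula holds at $y=0$. It thus suffices to show that $P_c'(y)\ge P_c'(0)/(1+s/2)$ for each $c\ge t$.

If $\xi_c(0)\le0$, then $\xi_c(y)\ge\xi_c(0)$, because $\lambda$ is nondecreasing and $h_c$ is nonincreasing. So $P_c'(y)\ge P_c'(0)$.

If $\xi_c(0)>0$, then $P_c'\ge1/2$ throughout. Since $h_c(0)\ge p$, we get $h_c(y)\ge h_c(0)-y/2\ge(1-s/2)h_c(0)$. Thus $\xi_c(y)\ge(1-s/2)\xi_c(0)$. As $\xi_c(0)\le1$, it follows that $2-\xi_c(y)\le(1+s/2)(2-\xi_c(0))$, as required.

*Step 4: Consequences.* By (14), $\pi\ge m_0/3$ for $y<\min\{z,p\}$. Together with (13), this gives $\int_y^t\pi\ge m_0\max\{p-y,0\}/3$ for all $y\in[0,t]$. Since $W$ is nondecreasing, integration by parts yields
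$$\int_0^t\pi W\,dy\ge\frac{m_0}{3}\int_0^pW\,dy .\tag{15}$$
Also, (13), (14), and $h\ge p-y$ imply that for $y\le p/2$,
$$mh\ge p\,m_0\,\frac{1-s}{1+s/2}\ge p\,m_0\,e^{-3s}.\tag{16}$$

*Step 5: Rivals' rents are large.* Fix $y\le p/2$ and a rival $j$, and take $c$ from Lemma 3. Put $v=P_c(y)$, $\xi=\xi_c(y)\le1$, and $a=v/h_c(y)$. Since $h_c\ge h\ge y$, we have $1\le a\le(h+y)/h\le2$. Integrating (1) over $u\in(0,v)$ and using (3) gives
$$\frac{F(v)}{\rho_c(y)}\le(2-\xi)\,\frac{e^{a\xi}-1}{\xi}.$$

We claim that $(e^{a\xi}-1)/\xi\le a^2(e^\xi-1)/\xi$. For $\xi\le0$, the left side is $\int_0^ae^{u\xi}du\le a\int_0^1e^{u\xi}du$, which suffices. For $0<\xi\le1$, the power series shows that $(e^{a\xi}-1)/a^2$ is convex in $a$. It equals $e^\xi-1$ at $a=1$, and it is no larger at $a=2$ because $e^\xi+1\le4$.

By (11), therefore, $\rho_c\ge F(v)/(2a^2)$. Lemma 3 and $D_c\ge\rho_c$ now give
$$r_j\ge\mu Q_j\quad\text{and}\quad1-Q_j\ge\mu Q_j,\qquad\text{where }\mu=\frac{h^2}{2(h+y)^2}\ge\frac18 .$$

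Let $\alpha_N$ be the probability that exactly $N$ rivals have virtual value above $y$. Let $\beta_{jN}$ be the same probability when rival $j$ is omitted. Then
$$\sum_jQ_j\beta_{jN}=(n-1-N)\alpha_N,\qquad\sum_j(1-Q_j)\beta_{jN}=(N+1)\alpha_{N+1}.$$
Hence $(N+1)\alpha_{N+1}\ge(n-1-N)\alpha_N/8$. Since $n\ge10k$, this gives $\alpha_0\le\dots\le\alpha_{k-1}$, and so $W\le k\alpha_{k-1}$. Noting that $A_j=\beta_{j,k-1}$, we obtain
$$R\ge\mu(n-k)\alpha_{k-1}\ge9\mu W\ge h\,\frac{9p}{2(p+y)^2}\,W .\tag{17}$$
The last step holds because $u/(u+y)^2$ is nonincreasing for $u\ge y$, and $y\le h\le p$.

*Step 6: Combining the bounds.* On $[0,p/2]$, define
$$\omega(y)=\exp\Big(\frac{9y}{2(p+y)}\Big)\ge e^{3s},\qquad Z=\frac W\omega,\qquad Z_*=\min_{[0,p/2]}Z>0 .$$
Inequality (17) says that $R\ge hW\omega'/\omega$, or equivalently $R-hW'\ge-h\omega Z'$. Also, $R-hW'\ge0$, and $mh\omega\ge p\,m_0$ by (16). Hence
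$$\int_0^tm\,(R-hW')\,dy\ge p\,m_0\int_0^{p/2}\max\{-Z',0\}\,dy\ge p\,m_0\big(W(0)-Z_*\big).$$

On $[0,p/2]$ we have $W\ge Z_*e^{3s}$, and $W$ is nondecreasing. So (15) gives
$$\int_0^t\pi W\,dy\ge\frac{p\,m_0Z_*}{3}\left(\frac{e^{3/2}-1}{3}+\frac{e^{3/2}}{2}\right)>p\,m_0Z_*,$$
using $e^{3/2}>4$. Substituting both bounds in (12) yields $\Delta<0$.

Thus removing a lowest cut strictly raises $B$. Repeating this operation and applying Lemma 2 shows that no disclosure is optimal.

*Step 7: Supports that start at $\underline v>0$.* Lemma 2 still applies, so fix a finite profile. Take $\varepsilon>0$ with $\underline v+\varepsilon$ below every cut. Keep $f$ above $\underline v+\varepsilon$, and replace it on $[0,\underline v+\varepsilon]$ by an increasing exponential that joins it continuously. Choose the exponential steep enough to preserve log-concavity and to carry mass at most $\varepsilon$, and then normalize.

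The result applies to this new density. Types above $\underline v+\varepsilon$ keep their virtual values, both under the profile and under silence. The remaining types have vanishing probability under both densities, and total rent is at most $\sum_iv_i$. Both surpluses therefore converge as $\varepsilon\to0$, and the inequality between them is preserved. ∎
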